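\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defini}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{OPTIMAL BOUNDS FOR THE CANONICAL CYCLE ON A FIXED DUAL GRAPH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popescu-Pampu and Seade proved that, once the dual graph and the genera are
fixed, the canonical cycle of a numerically Gorenstein surface singularity
has only finitely many possible values. Their proof gives no bound. We find
the optimal one. Each ordering of the vertices defines a \emph{greedy} choice
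of self-intersections, and we show that on every graph the largest coefficient
of the anticanonical cycle of a minimal normal crossings resolution is
maximized by one of these choices. No integrality assumption on the cycle is
needed. We deduce sharp doubly exponential bounds in terms of the number of
vertices, and an algorithm. We also show that every connected graph, with
arbitrary genera, is the dual graph of the minimal resolution of a Gorenstein
singularity. This answers the three questions raised by those authors.
\end{abstract}

\section{Introduction}

Consider a resolution of a normal complex surface singularity, and the dual
graph $\Gamma$ of its exceptional divisor $\sum_{i\in V}E_i$. Two vertices
$i\neq j$ are joined by $e_{ij}:=E_i\cdot E_j$ edges, and each vertex carries
the weights $e_i:=-E_i^2$ and $p_i:=p_a(E_i)$. Write the anticanonical cycle as
$Z_K=\sum(n_i+1)E_i$. If $v_i$ denotes the valency of $i$ and
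$q_i:=v_i+2p_i-2$, the adjunction formulae read:
\begin{equation}\label{sys}
 e_in_i=q_i+\sum_{j\neq i}e_{ij}n_j\qquad(i\in V).
\end{equation}
By Durfee \cite{Du}, the singularity is numerically Gorenstein
(\emph{n-Gorenstein}) exactly when all the $n_i$ are integers.

The main theorem of Popescu-Pampu \& Seade \cite[Theorem 4.1]{PS} states that,
for fixed $\Gamma$ and any $q\in\Z^V$, only finitely many $n\in\N^V$ solve
(\ref{sys}) for some negative definite weight $e$. It is proved by passing to
the limit in an unbounded sequence of solutions, and gives no estimate. That
paper ends by asking for explicit bounds on $n$, for an algorithm finding the
solutions, and whether every $(\Gamma,p)$ has a minimal n-Gorenstein weight.
We study the sharpest form of the first question:

\medskip
\emph{Given $(\Gamma,p)$, how large can the coefficients of $Z_K$ be?}
\medskip

Choose an ordering $\sigma$ of the vertices. Give to each vertex in turn the
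smallest integer weight which keeps the intersection form negative definite on
the vertices visited so far. We call the result the \emph{greedy weight}
$e^\sigma$. Its intersection matrix is unimodular, so (\ref{sys}) has the
integral solution $G_\sigma q$, where $G_\sigma$ is a non-negative integer
matrix given by a short recursion. Put $q_i^+:=\max(q_i,0)$. Our main theorem
(Theorem \ref{main}) says:

\medskip
\noindent\emph{For any $\Gamma$, any $q$ and any negative definite weight $e$,
the solution of (\ref{sys}), integral or not, satisfies
$n_a\leq\max_\sigma(G_\sigma q^+)_a$ at each vertex $a$. If $q\in\N^V$, this is
the exact maximum of $n_a$ on the finite set considered in \cite{PS}.}
\medskip

For arbitrary $q$ one cannot replace $q^+$ by $q$ (Section \ref{ex}, iv)). But
the weights $q$ of singularities are negative only at rational vertices of
valency at most $1$, and these can be dealt with. Call $i$ a \emph{node} if
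$q_i\geq1$; a graph without nodes has $n\leq0$. We prove (Theorem \ref{geom}):

\medskip
\noindent\emph{Let $(\Gamma,p)$ be any connected graph with a node. Among the
minimal normal crossings resolutions with this dual graph, the coefficient of
$Z_K$ at any given node is maximized by a greedy weight. So is the largest
coefficient of $Z_K$.}
\medskip

This gives sharp bounds in closed form (Corollary \ref{closed}). For instance,
let $1,2,6,42,1806,\dots$ be the sequence $s_0=1$, $s_{k+1}=s_k(s_k+1)$. On a
tree of $r\geq4$ rational curves, the coefficients of $Z_K$ are at most
$2+(r-4)s_{r-1}$, with equality for the Brieskorn sphere
$\Sigma(2,3,7,43,\dots)$. We also get an algorithm (Corollary \ref{algo}), and
we answer the third question (Theorem \ref{exist}):

\medskip
\noindent\emph{Every connected $(\Gamma,p)$ is the dual graph of the minimal
resolution of a Gorenstein normal surface singularity.}
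\medskip

Our bounds hold in particular for minimal resolutions, and they are exact for
them when all the nodes have positive genus. When some node is rational, the
extremal weight may contain a rational $(-1)$-curve. In that case we have no
formula for the maximum over minimal resolutions, only the algorithm.

We know of no earlier explicit bound for (\ref{sys}). The closest results
concern its semidefinite analog, the arithmetical structures of Lorenzini
\cite{L89}. For these, Keyes \& Reiter \cite{KR} gave a doubly exponential
bound which is not sharp, and Valencia \& Villagr\'an \cite{VV} gave an
algorithm. For complete graphs, our main theorem contains the theorem of Curtiss
\cite{C} and Takenouchi on the best approximation of $1$ from below by unit
fractions. The idea of replacing integrality by inequalities between real
numbers comes from later proofs of that theorem \cite{IK,S}. Our use of tight
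sets is modelled on the greedy theorem of Edmonds \cite{E} for polymatroids.
Weights of determinant $1$, and their extension one vertex at a time, come from
the work of Brenton \& Drucker \cite{BD}, Brenton \& Jaje \cite{BJ} and
Lorenzini \cite{L23}. The passage from n-Gorenstein to Gorenstein singularities
is a theorem of Popescu-Pampu \cite{P}.

\medskip
Sec.~\ref{back} introduces the greedy weights and Sec.~\ref{ex} computes some
of them. In Sec.~\ref{secmain} we prove the main theorem and its corollaries.
Sec.~\ref{leaves} treats rational leaves. Sec.~\ref{secex} contains the
existence theorem and some questions.

\section{Dual graphs and greedy weights}\label{back}

Graphs are finite and have no loops, but may have multiple edges. Inequalities
between vectors or matrices are meant entrywise. We write $\delta_i$ for the
basis vectors of $\R^V$ and $\one$ for their sum.

Given $e\in(\N^*)^V$, let $M$ be the matrix with diagonal entries $e_i$ and
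other entries $-e_{ij}$. The weight $e$ is \emph{negative definite} if the
intersection matrix $-M$ is so, and (\ref{sys}) then reads $n=M^{-1}q$. The
weights of a resolution are negative definite \cite{M}. Conversely, by plumbing
smooth curves of genera $p_i$ and contracting them \cite{G}, one realizes every
connected negative definite $(\Gamma,e,p)$ by a resolution. We say that $e$ is
\emph{minimal} if $e_i\geq2$ whenever $p_i=0$. We say that it is
\emph{nc-minimal} if $e_i\geq2$ whenever $p_i=0$ and $v_i\leq2$. These are the
conditions satisfied by the minimal resolution and by the minimal normal
crossings resolution respectively.

We shall need real weights and real multiplicities. Let $A=(a_{ij})_{i,j\in V}$
be a symmetric non-negative real matrix with zero diagonal. Two vertices are
\emph{neighbors} if $a_{ij}>0$. A \emph{Stieltjes matrix over $A$} is a positive
definite matrix $M=\mathrm{diag}(e)-A$, with $e\in\R^V$. We denote by $M_S$ its
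principal submatrix indexed by $S\subset V$, and set $\det M_\emptyset=1$.

For a partition $V=S\sqcup T$, put:
$$H:=M_S^{-1},\qquad B:=(a_{ij})_{i\in S,\,j\in T},\qquad M/S:=M_T-B^tHB.$$
The Schur complement $M/S$ is positive definite, and one has the usual formulae:
\begin{equation}\label{det}
 \det M_{S\cup U}=\det M_S\cdot\det(M/S)_U\qquad(U\subset T),
\end{equation}
\begin{equation}\label{block}
 M^{-1}=\Psi(H,(M/S)^{-1}),\qquad
 \Psi(X,Y):=\begin{pmatrix}X+XBYB^tX&XBY\\YB^tX&Y\end{pmatrix}.
\end{equation}
Taking for $T$ a single vertex, one sees by induction that $M^{-1}\geq0$.
Therefore $M/S$ is a Stieltjes matrix over $A'=A'(H)$, the off-diagonal part of
$A_T+B^tHB$. The solution of $Mn=q$ is given by:
\begin{equation}\label{solve}
 n_T=(M/S)^{-1}q',\qquad n_S=H(q_S+Bn_T),\qquad
 \mbox{where }q':=q_T+B^tHq_S.
\end{equation}

\begin{defini}
A subset $S\subset V$ is \textbf{tight} if $\det M_S=1$. The Stieltjes matrix
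$M$ is \textbf{admissible} if all its principal minors are at least $1$. A
polynomial is \textbf{positive} if its coefficients are non-negative real
numbers.
\end{defini}

The matrix of a negative definite integer weight is admissible. This is the
only consequence of integrality used in our upper bounds.

\begin{lemma}\label{greedy}
For each ordering $\sigma$ of $V$, there is a unique Stieltjes matrix
$M_\sigma(A)$ over $A$ for which all the initial segments of $\sigma$ are tight.
Its diagonal entries, and the entries of $G_\sigma(A):=M_\sigma(A)^{-1}$, are
positive polynomials in the $a_{ij}$ with integer coefficients.
\end{lemma}

\pf Let $S$ be tight, $H=M_S^{-1}$, $u\notin S$ and $b:=(a_{iu})_{i\in S}$. By
(\ref{det}), exactly one value of $e_u$ makes $S\cup\{u\}$ tight. This value
and, by (\ref{block}), the new inverse are:
\begin{equation}\label{rec}
 e_u=1+b^tHb,\qquad
 M_{S\cup\{u\}}^{-1}=\begin{pmatrix}H&0\\0&0\end{pmatrix}+ww^t,
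 \qquad w:=\begin{pmatrix}Hb\\1\end{pmatrix}.
\end{equation}
The lemma follows by induction, starting from $S=\emptyset$.\epf

When $A=(e_{ij})$, the diagonal of $M_\sigma(A)$ is the greedy weight
$e^\sigma$, and we write $G_\sigma$ for $G_\sigma(A)$. Since $G_\sigma$ is
integral, $e^\sigma$ is n-Gorenstein for every choice of genera.

\section{Examples}\label{ex}

i) Take two vertices joined by one edge, with $q=(1,3)$. The greedy weights are
$(1,2)$ and $(2,1)$, and they give $n=(5,4)$ and $n=(4,7)$. Among the eight
solutions listed in \cite[Sec.~3]{PS}, the maxima of $n_1$ and $n_2$ are indeed
$5$ and $7$.

\medskip
ii) Take $r$ vertices, any two of them joined by $m\geq1$ edges. Define:
$$s_{m,0}:=1,\qquad s_{m,k+1}:=s_{m,k}(m\,s_{m,k}+1),\qquad s_k:=s_{1,k}.$$
In (\ref{rec}) one has $\one^tw=1+m\one^tH\one$. Hence this number equals
$s_{m,k}$ after $k$ steps. The vector $x=G_\sigma\one$ satisfies
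$(e^\sigma_i+m)x_i=1+m\one^tx=s_{m,r}$. Its largest entry is therefore
$s_{m,r}/(m+1)$, attained at the first vertex.

\medskip
iii) Take a star with $r$ vertices and begin with its center $c$. Each new leaf
changes the entry $g$ of the inverse at $(c,c)$ into $g(g+1)$, and gets the
weight $g+1$. So $e^\sigma_c=1$, the leaves have weights $2,3,7,43,\dots$, and
$(G_\sigma)_{cc}=s_{r-1}$.

On less symmetric graphs the ordering matters. Take the tree $D_5$ with $p=0$.
The orderings which begin at the node $c$ and run outwards along the arms give
$n_c=7,23,53,71,97$ or $232$. The last value comes from $e_c=1$, with arms
weighted $(3)$, $(7)$ and $(2,12)$. By Theorem \ref{geom}, it is the maximum
over all nc-minimal weights.

\medskip
iv) Take three vertices, with $e_{12}=3$, $e_{13}=1$, $e_{23}=0$ and
$q=(-1,2,0)$. The weight $e=(5,2,3)$ is negative definite and gives
$n=(12,19,4)$. The greedy weights are
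$$(1,10,11),\quad(1,19,2),\quad(10,1,2),\quad(2,10,1),\quad(11,1,1),$$
and they give $n_1=-44,-26,10,-4,5$. So for an arbitrary $q\in\Z^V$ the maximum
need not be greedy. This $q$ does not come from a singularity.

\section{The main theorem}\label{secmain}

\begin{theorem}\label{main}
Let $\Gamma$ be a graph, $q\in\Z^V$ and $a\in V$. For every negative definite
weight $e\in(\N^*)^V$, the rational solution $n$ of (\ref{sys}) satisfies:
$$n_a\leq\max_\sigma\,(G_\sigma q^+)_a,$$
where $\sigma$ runs over the orderings of $V$. If $q\geq0$, equality holds for
a solution $(n,e)\in\N^V\times(\N^*)^V$ with $e$ negative definite.
\end{theorem}

To make an induction possible, we prove a statement about all positive
polynomials.

\begin{proposition}\label{dom}
Let $M$ be an admissible matrix over $A$, and $F$ a positive polynomial in the
entries of a symmetric matrix indexed by $V$. Then
$$F(M^{-1})\leq\max_\sigma F(G_\sigma(A)).$$
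\end{proposition}

The proof uses the following deformation. Denote by $\mathcal L$ the set of
Laurent polynomials in $t$ with non-negative coefficients. They are convex
functions on $(0,\infty)$.

\begin{lemma}\label{move}
Let $M$ be admissible over $A$, and let $i\neq j$ be two vertices. There is a
family $(M(t))_{t>0}$ of Stieltjes matrices over $A$, with $M(1)=M$, such that:

{\bf a)} only $e_i$ and $e_j$ vary, $e_i$ increases with $t$, and $\det M(t)$ is
constant;

{\bf b)} the entries of $M(t)^{-1}$ lie in $\mathcal L$, and those in the columns
$i$ and $j$ have the form $\lambda+\mu t^{-1}$ and $\lambda+\mu t$ respectively;

{\bf c)} there are $t_-\leq1\leq t_+$ such that each of $M(t_-)$, $M(t_+)$ is
admissible and has a tight set different from $\emptyset$ and $V$.
\end{lemma}

\pf Put $R:=V\setminus\{i,j\}$ and write
$M/R=\left(\begin{smallmatrix}\alpha&-b\\-b&\beta\end{smallmatrix}\right)$.
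Vary $e_i$ and $e_j$ so that:
$$M(t)/R=\begin{pmatrix}\alpha t&-b\\-b&\beta/t\end{pmatrix},\qquad
(M(t)/R)^{-1}=\frac1{\alpha\beta-b^2}
\begin{pmatrix}\beta/t&b\\b&\alpha t\end{pmatrix}.$$
Then a) and b) follow from (\ref{det}) and (\ref{block}). The minors indexed by
$R\cup\{i\}$ and $R\cup\{j\}$ are proportional to $t$ and to $1/t$. So the values
of $t$ for which $M(t)$ is admissible form a compact subset of $(0,\infty)$. Let
$t_-$ and $t_+$ be its extreme points. At each of them some non-constant minor
equals $1$, since otherwise nearby values of $t$ would be admissible. This
proves c).\epf

\pf[Proof of Proposition \ref{dom}] We use induction on $|V|$. For one vertex,
$0<M^{-1}\leq1=G_\sigma$. Let $|V|\geq2$. In any family given by Lemma
\ref{move}, the function $F(M(t)^{-1})$ lies in $\mathcal L$, so it is convex.
Its value at $1$ is thus at most its value at $t_-$ or at $t_+$. We may
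therefore assume that $M$ has a tight set $S\neq\emptyset,V$.

Put $T:=V\setminus S$ and $H:=M_S^{-1}$. By (\ref{det}), both $M_S$ and $M/S$ are
admissible. The polynomial $Y\mapsto F(\Psi(H,Y))$ is positive. The induction
hypothesis for $M/S$ gives an ordering $\tau$ of $T$ such that:
$$F(M^{-1})\leq\widetilde F(H),\qquad\mbox{where }
\widetilde F(X):=F\big(\Psi(X,G_\tau(A'(X)))\big).$$
By Lemma \ref{greedy}, $\widetilde F$ is again a positive polynomial. The
induction hypothesis for $M_S$ gives an ordering $\rho$ of $S$ such that
$\widetilde F(H)\leq\widetilde F(H_\rho)$, where $H_\rho:=G_\rho(A_S)$.

Let $\sigma$ be $\rho$ followed by $\tau$. The block of $M_\sigma(A)$ indexed by
$S$ is $M_\rho(A_S)$. By (\ref{det}), the Schur complement of this block is
$M_\tau(A'(H_\rho))$. So (\ref{block}) gives
$\widetilde F(H_\rho)=F(G_\sigma(A))$.\epf

\pf[Proof of Theorem \ref{main}] As $M^{-1}\geq0$, we have $n\leq M^{-1}q^+$.
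Apply Proposition \ref{dom} to $F(X)=(Xq^+)_a$. If $q\geq0$, each pair
$(G_\sigma q,e^\sigma)$ is a solution of the required kind.\epf

\begin{corollary}\label{closed}
Consider a negative definite weight on a graph with $r$ vertices.

{\bf a)} If $e_{ij}\leq m$ and $q_i\leq Q$ for all $i,j$, with $m\in\N^*$ and
$Q\in\N$, then
$$n_i\leq\frac{Q\,s_{m,r}}{m+1}\quad\mbox{for all }i.$$

{\bf b)} If $\Gamma$ is a tree, $r\geq4$, $q_i=v_i+2p_i-2$ and $g:=\sum p_i$, then
$$n_i\leq1+(r-4+2g)\,s_{r-1}\quad\mbox{for all }i.$$

Both bounds are attained by greedy weights, for all values of the parameters.
\end{corollary}

\pf a) By Lemma \ref{greedy}, $G_\sigma(A)$ increases with $A$. So Theorem
\ref{main} reduces the claim to Example ii), where $q=Q\one$ gives equality.

b) We claim that the entries of $G_\sigma$ on a tree with $k$ vertices are at
most $s_{k-1}$. Removing the last vertex leaves smaller trees, each joined to
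it by one edge. By induction the entries of $H$ and $w$ in (\ref{rec}) are at
most $s_{k-2}$, and $s_{k-2}+s_{k-2}^2=s_{k-1}$. By Proposition \ref{dom}, the
entries of $M^{-1}$ are then at most $s_{r-1}$.

Write $q=q^0+2p$. The term $2p$ contributes at most $2g\,s_{r-1}$ to $n_i$. The
sum of the positive entries of $q^0$ is the number of leaves minus $2$, which is
at most $r-4$ unless $\Gamma$ is a star. For a star with center $c$, one has
$q^0=M\delta_c+(r-3-e_c)\delta_c$, so that:
$$M^{-1}q^0=\delta_c+(r-3-e_c)M^{-1}\delta_c.$$
This proves the bound. Equality holds in Example iii), with $p_c=g$.\epf

For singularities whose exceptional curves have genus at most $p_0$, one takes
$Q=m(r-1)+2p_0-2$ in a). If $Q\geq1$, the extremal weight is nc-minimal, and it
is minimal if $p_0\geq1$. The extremal weight in b) is nc-minimal, and it is
minimal if $g\geq1$.

\begin{corollary}\label{algo}
There is an algorithm which, given $(\Gamma,q)$, lists all the $n\in\N^V$ solving
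(\ref{sys}) for some negative definite weight $e$.
\end{corollary}

\pf Run through the finitely many $n$ allowed by Theorem \ref{main}. Let $P$ be
the support of $n$. The right side of (\ref{sys}) must vanish for $i\notin P$.
For $i\in P$ it determines $e_i$, which must be a positive integer, and $M_P$
must be positive definite. These conditions also suffice, since one may take
$e_i$ large outside $P$. Minimality and nc-minimality are tested on $P$ in the
same way.\epf

\section{Graphs with rational leaves}\label{leaves}

In this section $(\Gamma,p)$ is connected and $q_i=v_i+2p_i-2$. If there is no
node, then $q\leq0$ and so $n\leq0$. Otherwise, the vertices which are not nodes
are exactly the rational ones of valency $1$ or $2$. Call an ordering
\emph{rooted} if each of them has an earlier neighbor.

\begin{theorem}\label{geom}
Suppose that $(\Gamma,p)$ has a node. If $\sigma$ is rooted, then $e^\sigma$ is
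nc-minimal and $G_\sigma q\in\N^V$. As $e$ runs over all negative definite
nc-minimal weights, one has for each node $a$:
$$\max_e\,n_a=\max_{\sigma\ \mathrm{rooted}}(G_\sigma q)_a.$$
The largest of these numbers is the maximum of $n_i$ over all such $e$ and all
$i\in V$.
\end{theorem}

We use two classical facts about a Stieltjes matrix $M$ over $A$. The first is
Koteljanskii's inequality \cite[Sec.~7.8]{HJ}:
\begin{equation}\label{kot}
 \det M_{S\cup U}\cdot\det M_{S\cap U}\leq\det M_S\cdot\det M_U.
\end{equation}
The second is the expansion of cofactors along paths \cite{MO}:
\begin{equation}\label{path}
 \det M\cdot(M^{-1})_{xy}=\sum_\gamma a(\gamma)\det M_{V\setminus\gamma}.
\end{equation}
Here $\gamma$ runs over the simple paths from $x$ to $y$, and $a(\gamma)$ is the
product of the $a_{ij}$ along $\gamma$. In particular, all the entries of
$M^{-1}$ are strictly positive if $V$ is connected.

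\begin{lemma}\label{tight}
{\bf a)} In an admissible matrix, an intersection of tight sets is tight.

{\bf b)} If $S$ is tight, and $M_S$ and $M/S$ are admissible, then $M$ is
admissible. In particular, $M_\sigma(A)$ is admissible.

{\bf c)} There is a constant $\Theta$, depending only on $A$, such that
$e_x<\Theta$ whenever $x$ belongs to a tight set of an admissible matrix over
$A$.
\end{lemma}

\pf Parts a) and b) follow from (\ref{kot}) and (\ref{det}). Let $x$ belong to a
tight set $S$, and put $R:=S\setminus\{x\}$, $b:=(a_{ix})_{i\in R}$. Then
$e_x=1/\det M_R+b^tM_R^{-1}b$, which is bounded by Proposition \ref{dom}.\epf

The next lemma shows how the value $-1$ at a leaf gets absorbed. By a
\emph{cone} we mean a set $\K$ of real functions of $t$ which contains the
non-negative constants and is closed under sums and products.

\begin{lemma}\label{prop}
Let $\K$ be a cone and $\sigma$ an ordering. Let $A$ and $q$ depend on $t$, with
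all $a_{ij}\in\K$. Suppose that each vertex $u$ satisfies one of the following:

$\bullet$ $q_u\in\K$;

$\bullet$ $q_u=-1$, and there are vertices $y_0<\dots<y_h=u$, increasing for
$\sigma$, with $h\geq1$, $a_{y_{k-1}y_k}=1$ for all $k$, $q_{y_0}-1\in\K$, and
$q_{y_k}=0$ for $0<k<h$.

\noindent Then the entries of $G_\sigma(A)q$ lie in $\K$.
\end{lemma}

\pf Let $\nu=M_S^{-1}q_S$, where $S$ is an initial segment. By (\ref{rec}),
adding the next vertex $u$ replaces $\nu$ by $(\nu,0)+\kappa_uw$, where
$\kappa_u:=q_u+b^t\nu$. The entries of $w$ lie in $\K$, and $w_u=1$. So it is
enough to show, by induction, that all the $\kappa_u$ lie in $\K$. This is clear
in the first case. In the second case, the induction hypothesis shows that
$\kappa_{y_0}-1$ and the differences
$\kappa_{y_k}-q_{y_k}-\kappa_{y_{k-1}}$ lie in $\K$. Their sum is
$\kappa_u$.\epf

We now enlarge the class of pairs $(\Gamma,q)$ so that it becomes stable under
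Schur complements. Suppose that $V$ is connected and that the non-zero $a_{ij}$
are at least $1$. Let $q\in\R^V$, and let $C\subsetneq V$ be a set of
\emph{chain vertices}. The other vertices are called \emph{free}. Assume:

\smallskip
\noindent(C1) for $x\in C$, the $a_{xy}$ are integers, their sum $v_x$ is $1$ or
$2$, and $q_x=v_x-2$.
\smallskip

\noindent The components of $C$ are then paths. A chain vertex with $v_x=1$ is a
\emph{leaf}, and its component is a \emph{leg}. Each leg is attached by one edge
to a free vertex. Let $\ell_y$ be the number of legs attached to the free vertex
$y$. Call $y$ \emph{heavy} if $q_y\geq1$, and \emph{balanced} if $q_y\geq\ell_y$.
We say that $(V,A,q,C)$ is a \emph{marked system} if moreover:

\smallskip
\noindent(C2) $q_y\geq\ell_y-1$ for each free $y$, unless $y$ is the only free
vertex;

\noindent(C3) if $y$ is free and not heavy, then $q_y\geq0$ and all the neighbors
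of $y$ are free and balanced.
\smallskip

The graph of Theorem \ref{geom} is a marked system whose free vertices are the
nodes. In general, denote by $\M$ the set of admissible matrices over $A$ with
$e_x\geq2$ for all $x\in C$. Call an ordering \emph{rooted} if each chain vertex
has an earlier neighbor. We record three remarks.

\smallskip
(R1) If $M$ is admissible and $S$ is tight, the diagonal entries of $M_S^{-1}$
are at least $1$. So (\ref{rec}) gives $e_u\geq2$ when $u$ has a neighbor in $S$.
If $S$ is also connected, then all the entries of $M_S^{-1}$ are at least $1$,
by (\ref{path}).

(R2) A rooted ordering runs along each leg from its point of attachment to its
leaf. By (C3), the point of attachment is heavy. So Lemma \ref{prop}, for the
cone of non-negative constants, gives $G_\sigma(A)q\geq0$.

(R3) Let $x_1,x_2,\dots$ be a leg attached to $x_0=c$, and let $\alpha_h$ be the
minor indexed by $x_1,\dots,x_h$. If $W\ni c$ meets the leg exactly in these $h$
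vertices, then (\ref{path}) gives $(M_W^{-1})_{yc}=\alpha_h(M_W^{-1})_{yx_h}$ for
each $y\in W$ outside the leg.

\begin{lemma}\label{stable}
Let $M\in\M$, and let $S\neq V$ be a connected tight set which contains a free
vertex and no leaf. Put $T:=V\setminus S$, and let $C'$ consist of the chain
vertices of $T$ with no neighbor in $S$. Then $(T,A',q',C')$ is a marked system,
and $M/S$ belongs to its set $\M$.
\end{lemma}

\pf Let $N\subset T$ be the set of neighbors of $S$. Outside $N$, the rows of $M$
and the entries of $q$ are unchanged. By (R1), $a'_{uu'}\geq1$ for distinct
$u,u'\in N$. This gives connectedness, (C1) and the claim about $M/S$. As
$q_S\geq0$, we have $q'\geq q_T$.

Let $\ell'_u$ count the legs at a free vertex $u$ of the new system. The set $S$
can meet a leg, or be adjacent to it, only if it contains its point of
attachment. So $\ell'_u=\ell_u$ if $u$ was already free. Otherwise
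$\ell'_u\leq1$, with $\ell'_u=0$ if $u$ was a leaf. In all cases
$q_u\geq\ell'_u-1$, which proves (C2).

If $S$ contains a heavy vertex, (R1) gives $q'_u\geq q_u+1$ for $u\in N$. The
vertices of $N$ are then balanced, and all of them are heavy, except possibly
former leaves. If $S$ contains no heavy vertex, (C3) shows that $S\cup N$
consists of free vertices, and that those of $N$ are balanced. In both cases $N$
consists of balanced vertices of the new system. A free vertex of that system
which is not heavy was either of the same kind before, or a leaf adjacent to
$S$. Its neighbors lie in $N$ or were already free and balanced. This proves
(C3).\epf

\begin{proposition}\label{marked}
Consider a marked system and a vector $f\geq0$ supported on the free vertices.
For each $M\in\M$, there is a rooted ordering $\sigma$ such that
$f^tM^{-1}q\leq f^tG_\sigma(A)q$.
\end{proposition}

\pf We use induction on $|V|$. Put $\phi(M):=f^tM^{-1}q$. Choose $\Theta$ as in
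Lemma \ref{tight}, larger than the diagonal entries of the given matrix. Let
$\M_\Theta$ be the compact subset of $\M$ on which all $e_i\leq\Theta$. Rooted
orderings exist, since $V$ is connected and has a free vertex. By (R2), we may
assume that the maximum of $\phi$ on $\M_\Theta$ is strictly positive. We show
that it is attained at some $M_\sigma(A)$ with $\sigma$ rooted.

At a maximizer $M$, some free vertex $c$ has $n_c>0$, and so
$\partial\phi/\partial e_c=-(f^tM^{-1}\delta_c)\,n_c<0$. Thus $e_c$ cannot be
decreased, which means that $M$ has a non-empty tight set. Choose a maximizer
$M$ and a non-empty tight set $S$ of $M$ with $|S|$ as small as possible. The
components of $S$ are tight, so $S$ is connected. It contains a free vertex,
because a path with weights at least $2$ has determinant at least $2$.

\medskip
\emph{Step 1: $S$ contains no leaf.} Otherwise $S$ contains a whole leg $L$, with
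its leaf $l$ and its point of attachment $c$. Increase $e_l$ slightly, and adjust
$e_c$ so that $M/L$ does not change. A tight set containing $c$ contains $S$, by
Lemma \ref{tight} a), so its determinant increases by (\ref{det}). The
determinants of the other tight sets do not decrease. We therefore stay in
$\M_\Theta$. By (\ref{solve}):
$$n_{V\setminus L}=(M/L)^{-1}\big(q_{V\setminus L}-\delta_c/\det M_L\big).$$
So $\phi$ increases strictly, a contradiction. In particular, $q_S\geq0$.

\medskip
\emph{Step 2: the complement $T$ of $S$ may be assumed greedy.} Suppose
$T\neq\emptyset$. By (\ref{solve}), $\phi=f_S^tHq_S+(f')^t(M/S)^{-1}q'$, where
$f':=f_T+B^tHf_S$ is non-negative and vanishes on $C'$. Apply the induction
hypothesis to the system of Lemma \ref{stable}, and let $\tau$ be the rooted
ordering of $T$ which it provides. Change the diagonal entries on $T$ so that
$M/S=M_\tau(A')$. This does not decrease $\phi$. The new matrix has determinant
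$1$, and it lies in $\M_\Theta$ by Lemma \ref{tight} and (R1). So it is again a
maximizer.

If $|S|=1$, we are done: take $\sigma$ to be $S$ followed by $\tau$.

\medskip
\emph{Step 3: $|S|\geq2$ is impossible.} We shall choose $i,j\in S$ and deform
$M_S$ by Lemma \ref{move}. Put $H(t):=M_S(t)^{-1}$. Extend $M_S(t)$ to a matrix
$M(t)$ by requiring $M(t)/S=M_\tau(A'(H(t)))$. As in Step 2, $M(t_\pm)$ lies in
$\M_\Theta$, provided that the chain vertices of $S$ keep weights at least $2$.
It has a non-empty tight set smaller than $S$. So we get a contradiction if such
an $M(t_\pm)$ satisfies $\phi(M(t_\pm))\geq\phi(M)$.

Consider the following conditions on a cone $\K$:

\smallskip
(i) the entries of $A'$ lie in $\K$, and so do the $H_{yy'}$ with $y$ free;

(ii) $(Hq_S)_y-1\in\K$ for each $y\in S$ which has a neighbor in $T$.
\smallskip

\noindent They imply that $\phi(M(t))\in\K$. Indeed, by (ii),
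$q'_u-q_u-1\in\K$ for each neighbor $u\in T$ of $S$. So $q'_u\in\K$ except at the
leaves of the new system. Each of its legs is attached to a vertex $y_0$ which
either was heavy, or was a chain vertex of valency $2$ adjacent to $S$. In both
cases $q'_{y_0}-1\in\K$. Lemma \ref{prop} shows that $n_T$ has entries in $\K$.
By (\ref{solve}) and (i), the same holds for $n_y$ when $y\in S$ is free.

We distinguish three cases.

\smallskip
{\bf a)} \emph{$S$ has only one free vertex $c$.} It is heavy, by (C3). Take
$j=c$ and any other $i\in S$. Let $\K$ be the cone of non-negative
non-decreasing functions on $[1,\infty)$. Suppose that every path in $S$ from $y$
to $y'$ contains $c$. Then the minors in the expansion (\ref{path}) of $H_{yy'}$
do not involve $e_c$, so $H_{yy'}-1\in\K$. This applies when $y'=c$, which gives
(ii). Each component of $S\setminus\{c\}$ sends at most one edge to $T$, so it
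also applies to all the $H_{yy'}$ which occur in $A'$. This gives (i). Thus
$\phi$ does not decrease from $t=1$ to $t=t_+$, while $e_i$ stays at least $2$.

\smallskip
{\bf b)} \emph{$S$ has at least two free vertices, and one of them, $i$, is not
balanced.} Let $\gamma_0$ be a shortest path in $S$ from $i$ to another free
vertex $j$. Its interior vertices are chain vertices, and they have no neighbor
outside $\gamma_0$. By (C3), both $i$ and $j$ are heavy. Take $\K=\mathcal L$, so
that (i) holds.

Let $y\in S$ have a neighbor in $T$. Going from $y$ to $\gamma_0$ and then along
$\gamma_0$, we get a simple path $\gamma$ in $S$ which contains both $i$ and $j$,
and ends at one of them, say $k$. The minor indexed by $S\setminus\gamma$ does
not depend on $t$. So (\ref{path}) gives $H_{yk}(t)\geq1$ for \emph{all} $t>0$.
Since $H_{yk}=\lambda+\mu t^{\pm1}$, it follows that $\lambda\geq1$. As
$q_k\geq1$ and $q_S\geq0$, this proves (ii). Hence $\phi(M(t))$ is convex, and
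one of $t_-,t_+$ gives the contradiction.

\smallskip
{\bf c)} \emph{$S$ has at least two free vertices, and all of them are balanced.}
Let $i,j$ be any two of them, and take $\K=\mathcal L$. By (\ref{rec}), the
inverse of $M(t)_W$ has entries in $\K$ whenever $W$ is the union of $S$ and an
initial segment of $\tau$. Write:
$$q=q^*+\sum_L(\delta_{c(L)}-\delta_{l(L)}),$$
where $L$ runs over the legs whose point of attachment $c(L)$ lies in $S$, and
$l(L)$ is the leaf of $L$. Then $q^*\geq0$, except at the leaves of the legs
attached to vertices of $T$. These vertices are heavy, so Lemma \ref{prop} and
(\ref{solve}) show that $M(t)^{-1}q^*$ has entries in $\K$.

Fix a leg $L=(x_1,x_2,\dots)$ attached to $c\in S$, with leaf $l$. For free $y$,
(R3) gives:
$$(M^{-1})_{yc}-(M^{-1})_{yl}=(\det M_L-1)(M^{-1})_{yl}.$$
It remains to see that $\det M_L-1\in\K$. The minor of the initial segment
$L\cap S$ is a constant, at least $1$. The remaining vertices are added by
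(\ref{rec}), in their natural order. Just before $x_h$ is added, let $g\in\K$ be
the entry of the inverse at $(c,x_{h-1})$. By (R3), the entry at $(c,c)$ is
$\alpha_{h-1}g$. Just after, the entries at $(c,x_h)$ and $(c,c)$ are $g$ and
$\alpha_{h-1}g+g^2$. By (R3) again, $\alpha_h=\alpha_{h-1}+g$. Thus
$\det M_L-1\in\K$. So $\phi(M(t))\in\mathcal L$, and we conclude as in b).\epf

\pf[Proof of Theorem \ref{geom}] The first claim follows from (R1) and (R2). The
formula then follows from Proposition \ref{marked}, with $f=\delta_a$. Finally,
let $e$ be nc-minimal, and suppose that $\max_in_i$ is strictly positive and
attained at a vertex $x$ which is not a node. Then
$2n_x\leq e_xn_x\leq q_x+v_xn_x$. This forces $v_x=2$, and the neighbors of $x$
attain the maximum too. By connectedness, some node attains it.\epf

\section{The existence of n-Gorenstein weights}\label{secex}

\begin{theorem}\label{exist}
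Every connected $(\Gamma,p)$ admits a weight $e$ which is negative definite,
minimal and n-Gorenstein. Consequently, it is the dual graph of the minimal
resolution of a Gorenstein normal surface singularity.
\end{theorem}

The second statement follows from the first by plumbing, and by the following
theorem of \cite{P}: every n-Gorenstein singularity has the same weighted dual
graph of minimal good resolution as some Gorenstein one.

In terms of $z:=n+\one$, we look for an integral solution of
$Mz=e+2p-2\cdot\one$. Call \emph{seed} a non-empty induced subgraph $S$, with a
minimal negative definite weight, such that $\det M_S\leq2$ and the diagonal
entries of $M_S^{-1}$ are at least $1$.

\begin{lemma}\label{seed}
Theorem \ref{exist} holds if $(\Gamma,p)$ has a seed.
\end{lemma}

\pf Let $u\notin S$ have a neighbor in $S$, and put $b:=(e_{iu})_{i\in S}$. Then
$\lambda:=b^tM_S^{-1}b\geq1$. Set $e_u:=\lfloor\lambda\rfloor+1\geq2$. The Schur
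complement $e_u-\lambda$ lies in $(0,1]$, so $S\cup\{u\}$ is a seed, by
(\ref{det}) and (\ref{block}). We may thus assume $S=V$.

As $\det M\leq2$, the lattice $M\Z^V$ contains $2\Z^V$. So it is enough to show
that $e$ lies in the image of $M$ modulo $2$. If $Mx\equiv0$, then
$e^tx\equiv x^tMx\equiv0$. Hence $e$ is orthogonal to the kernel of the symmetric
matrix $M$ modulo $2$, and lies in its image.\epf

\pf[Proof of Theorem \ref{exist}] The following subgraphs are seeds.

\smallskip
1) A vertex of positive genus, with weight $1$.

2) Two vertices joined by $m\geq2$ edges, with weights $2$ and
$\lfloor m^2/2\rfloor+1$.

3) A cycle of length $k\geq3$, with one more vertex attached to one of its
vertices $c$. Give the weight $3$ to a neighbor of $c$ on the cycle, and $2$ to
all other vertices. The cycle is negative definite with determinant $k$, and
removing $c$ from it leaves a path of determinant $2k-1$. So the total
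determinant is $2k-(2k-1)=1$.

4) The tree $E_7$, with all weights $2$. The determinant is $2$, and the diagonal
entries of the inverse are at least $3/2$.

5) The tree $E_6$, with all weights $2$, and one more vertex of weight $4$
attached to the inner vertex of a long arm. The determinant is $4\cdot3-10=2$.
The diagonal entries of the inverse are at least $4/3$, as they are for $E_6$.

\smallskip
Suppose that $\Gamma$ contains none of these as an induced subgraph. Then $p=0$
and there are no multiple edges. For the Dynkin diagrams $A_r,D_r,E_6$, take all
weights equal to $2$, so that $z=0$. In the other cases we give integers
$z_i\geq1$ and $e_i\geq2$, with some $e_i>2$, such that:
\begin{equation}\label{zeq}
 e_i(z_i-1)=\sum_je_{ij}z_j-2\qquad(i\in V).
\end{equation}
Then $Mz=e-2\cdot\one$ is non-negative and non-zero. So $M$ is positive definite,
by connectedness and the identity:
$$x^tMx=\sum_i\frac{(Mz)_i}{z_i}\,x_i^2+
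\sum_{\{i,j\}}e_{ij}z_iz_j\Big(\frac{x_i}{z_i}-\frac{x_j}{z_j}\Big)^2.$$

\emph{Suppose that $\Gamma$ is not a tree.} If some vertex lies on no cycle, then
such a vertex $u$ is adjacent to a vertex $c$ which lies on one. A shortest cycle
through $c$, together with $u$, is a seed of type 3). Hence all $v_i\geq2$. If
$\Gamma$ is a cycle, take $z=\one$ and all $e_i=3$. Otherwise take $z_i=2$ and
$e_i=2v_i-2$.

\emph{Suppose that $\Gamma$ is a tree in which some node $c$ has two neighbors
which are not leaves.} As 4) and 5) are excluded, $\Gamma$ consists of $v=v_c$
arms of length $1$ or $2$ attached to $c$. Take $z_c=v$, $z=2$ at the neighbors
of $c$, and $z=1$, $e=3$ at the other vertices. Then (\ref{zeq}) gives $e_c=2$,
and gives $e=v-2$ or $v-1$ at the neighbors of $c$, according as their arm has
length $1$ or $2$. These weights are at least $2$, since $\Gamma\neq E_6$.

\emph{In the remaining trees,} the vertices which are not leaves form a path $P$,
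and only the ends of $P$ can be nodes. Suppose that $P$ is a single vertex or
that both its ends are nodes. Take $z=2$ on $P$, and $z=1$, $e=3$ at the leaves.
Then (\ref{zeq}) gives weights at least $2$ on $P$, since $\Gamma\neq D_4$.

Otherwise there is one node $c$, which carries an arm of length $h\geq2$ and
$v-1$ leaves. Here $v\geq4$, since $\Gamma\neq D_r$. Put $Z:=2(v-3)(h+1)$. Give
the weight $2$ to $c$, to the arm and to two of these leaves. Take $z=Z$ at $c$,
$z=Z/2$ at the two leaves, and $z=kZ/(h+1)$ at the $k$-th vertex of the arm,
counted from its free end. At the other $v-3$ leaves, take $z=2$ and
$e=Z-2\geq4$. These values satisfy (\ref{zeq}).\epf

We end with three questions which are not settled here.

$\bullet$ Is there a formula for the largest coefficient of $Z_K$ among
\emph{minimal} weights, when some node is rational?

$\bullet$ Let $q$ come from a pair $(\Gamma,p)$ with a node and with rational
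leaves. Is the maximum of $n_a$ over \emph{all} negative definite weights greedy,
at every vertex $a$?

$\bullet$ Can an optimal ordering be found much faster than by trying all of
them?

\end{document}
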